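# Elasticity for acylindrically hyperbolic groups, with ergodicity element by element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poulin proved that every ergodic nonamenable treeable equivalence relation $E$ of type III is generated by a free action of $\mathbf F_d$, for any $2\le d\le\infty$, whose Schreier graph has no vanishing ends. We show that the action can be chosen so that every nontrivial element is ergodic and has the same Krieger flow as $E$, and so that every finite Cartesian product of nontrivial elements is ergodic. The same holds for the infinite-order elements of any nonelementary hyperbolic group, and for the loxodromic WPD elements of any acylindrically hyperbolic group. We also treat type II$_\infty$, and determine exactly which relations are generated by a free action of $\mathbf F_d$ in which every nontrivial element is ergodic.

## 1. Introduction

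A *relation* means a nonsingular countable Borel equivalence relation on a standard measure space. All statements hold modulo null sets.

### Previous results

Jackson, Kechris and Louveau [JKL, Theorem 3.17] showed that a compressible treeable relation is generated by a free action of any nonabelian free group. Poulin [P] showed that for an ergodic nonamenable treeable relation of type III, the action of $\mathbf F_d$ can be chosen with *no vanishing ends*: the Radon–Nikodym cocycle does not tend to zero towards any end of the Schreier graph. His construction makes one generator ergodic, and that generator need not be of type III.

More is known when a probability measure is preserved. By Gaboriau [G] and Hjorth [H], an ergodic relation of type II$_1$ comes from a free action of $\mathbf F_d$ exactly when it is treeable of cost $d$. Miller and Tserunyan [MT] made every generator ergodic. Wróbel [W] recently answered their question by making every nontrivial element weakly mixing.

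In type III, Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wróbel [GPTTW] proved that every ergodic type III$_0$ graphing has an ergodic hyperfinite subgraph with the same Krieger flow.

### New results

Call an ergodic treeable relation **elastic** if it is either

- nonamenable and of type III, or
- of type II$_\infty$ and of *infinite cost*, meaning that its restrictions to sets of finite positive invariant measure have infinite cost.

Write $\tilde X=X\times\mathbf R$ for the Maharam extension. The Krieger flow is the translation action of $\mathbf R$ on the invariant functions on $\tilde X$. The definition of WPD is recalled in Section 4.

**Theorem A.** *Let $E$ be an elastic relation on $(X,\mu)$. Let $\Gamma$ be a countable group, not virtually cyclic, acting isometrically on a geodesic hyperbolic space with at least one loxodromic WPD element. Then $E$ is generated by a free action of $\Gamma$ such that, for all $r\ge1$ and all loxodromic WPD elements $g_1,\dots,g_r$,*
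$$L^\infty(\tilde X^r)^{g_1\times\dots\times g_r}=L^\infty(\tilde X^r)^{\Gamma^r}.\tag{1}$$
*In particular, $g_1\times\dots\times g_r$ is ergodic on $X^r$, and every loxodromic WPD element is ergodic with the same Krieger flow as $E$.*

The groups admitting such an isometric action are exactly the acylindrically hyperbolic groups [O]. For example, the theorem applies to the mapping class group of a closed surface of genus at least two and all its pseudo-Anosov elements [BF].

**Corollary B.** *Let $\Gamma$ be a subgroup of a hyperbolic group, not virtually cyclic. Every elastic relation $E$ is generated by a free action of $\Gamma$ such that:*

1. *every infinite subgroup acts ergodically, with the same Krieger flow as $E$;*
2. *$g_1\times\dots\times g_r$ is ergodic whenever all the $g_i$ have infinite order.*

*For $\Gamma=\mathbf F_d$, $2\le d\le\infty$, the Schreier graph of this action has no vanishing ends.*

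Corollary B contains Poulin's theorem. It also covers surface groups and infinite hyperbolic groups with property (T). Merely generating $E$ by a free action of a group containing $\mathbf F_2$ is easy, by inducing the action from [JKL]. The content of Theorem A is the simultaneous ergodicity (1).

For free groups the hypothesis on $E$ is sharp.

**Corollary C.** *Let $2\le d\le\infty$. An ergodic relation on a nonatomic space is generated by a free action of $\mathbf F_d$ with every nontrivial element ergodic if and only if it is elastic, or it is treeable of type II$_1$ and cost $d$.*

The II$_1$ case of Corollary C is due to [G] and [W].

### Method

We label a treeing of $E$ by elements of $\Gamma$ so that no nontrivial simple path has product $1$. Such a labelling produces a free action of $\Gamma$.

The labelling is built by alternating two operations. *Cutting* deletes a small set of edges, after which no path follows a prescribed loxodromic axis for long. *Gluing* then adds edges whose labels translate far along that axis. Elasticity supplies an unlimited reserve of edges, and we place them so as to destroy invariant functions.

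Edge sliding comes from [G, H, MT], and Lemma 3.3 adapts an argument of [P]. We organize the construction by open dense conditions, as in [W]. Lemma 6.4 is modelled on the spacers of Chacon-type transformations; compare [AFS].

## 2. Conventions and standard tools

All sets and maps are Borel, and $\mu$ is a probability measure. For a graph $G$, we write $E_G$ for its connectedness relation. A *treeing* of a relation $S$ is an acyclic graph $T$ with $E_T=S$. The full group of $S$ is $[S]$. A transformation has *period $m$* if all its orbits have exactly $m$ points.

For a relation $S$ on $(B,\beta)$, the logarithmic Radon–Nikodym cocycle $\ell$ is defined by the mass transport formula
$$\int\sum_{y\in[x]_S}f(x,y)\,d\beta(x)=\int\sum_{y\in[x]_S}f(y,x)e^{\ell(x,y)}\,d\beta(x).$$
A map $\phi$ with graph in $S$ lifts to $\tilde B=B\times\mathbf R$ by
$$\tilde\phi(x,s)=(\phi x,\ s+\ell(x,\phi x)).$$
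These lifts generate the Maharam extension $\tilde S$.

For a measure space $Z$, let $M(Z)\cong L^1(Z)$ be the space of absolutely continuous finite signed measures, with the total variation norm. We write $\tau_i\to\mathrm{id}$ if $\|\tilde\tau_{i*}\xi-\xi\|\to0$ for all $\xi\in M(\tilde B)$. The same convergence then holds on $M(\tilde B^r)$ for $\tilde\tau_i^{j_1}\times\dots\times\tilde\tau_i^{j_r}$ with fixed exponents, since product measures span a dense subspace.

We use the Luzin–Novikov and Feldman–Moore theorems freely. We also use the following facts.

- **Colourings.** A bounded-degree Borel graph has a finite Borel colouring [KST]. A Borel family of finite subsets of $S$-classes has a maximal disjoint Borel subfamily [KM, Lemma 7.3].
- **Ergodic subgraphs.** An ergodic nonsingular locally countable graph has an ergodic hyperfinite subgraph [T, Theorem 1.3].
- **Hopf equivalence.** In an ergodic type III relation, any two non-null sets are related by a bijection whose graph lies in the relation. The same holds for sets of infinite measure in type II$_\infty$. See [HO], and [P, Section 2] for the type III statement.
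- **Sliding.** Let $T$ be a treeing and $T_0\subset T$. Replace each edge $\{x,y\}$ in a subset of $T\setminus T_0$ by an edge $\{x',y'\}$ with $x'E_{T_0}x$ and $y'E_{T_0}y$. Then distinct edges remain distinct, and the result is a treeing of $E_T$. One may also replace $T_0$ by any treeing of $E_{T_0}$. Indeed, neither operation changes the forest obtained by contracting the $E_{T_0}$-classes.

## 3. Measure-theoretic preparation

In the first two lemmas, $S$ is a relation on a finite measure space $(B,\beta)$. We assume it is *nowhere smooth*: its restriction to a non-null set never has a Borel transversal.

**Lemma 3.1.** *For every $m\ge2$ there are $\tau_i\in[S]$ of period $m$ with $\tau_i\to\mathrm{id}$.*

*Proof.* Regard $B$ as a subset of $[0,1]$ and fix $\varepsilon>0$. Call an $m$-element subset of a class *tight* if any two of its points satisfy $|x-y|<\varepsilon$ and $|\ell(x,y)|<\varepsilon$. Take a maximal disjoint family of tight sets.

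Let $A$ be the set of uncovered points in some interval of length less than $\varepsilon$. For $x\in A$, each half-open interval of length $\varepsilon$ contains $\ell(x,y)$ for at most $m-1$ points $y\in A\cap[x]_S$. By mass transport,
$$\int_A\#\{y\in A\cap[x]_S:\ell(x,y)\ge0\}\,d\beta=\int_A\ \sum_{\substack{y\in A\cap[x]_S\\ \ell(x,y)\le0}}e^{\ell(x,y)}\,d\beta<\infty .$$
So almost every class of $S|_A$ has a finite nonempty set of heaviest points. Hence $S|_A$ is smooth and $A$ is null.

The tight sets therefore cover $B$. Let $\tau$ permute each of them cyclically. Suppose $\xi$ has a density $f\in C_c([0,1]\times\mathbf R)$ with respect to $\beta\times ds$. Then $\tilde\tau^{-1}_*\xi$ has density $(f\circ\tilde\tau)e^{\ell(x,\tau x)}$, which tends to $f$ in $L^1$ as $\varepsilon\to0$. Such measures $\xi$ are dense. ∎

The next lemma is related to the result of [GPTTW] quoted above. We need it for all types, but not for subgraphs.

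**Lemma 3.2.** *Suppose $\nu\in M(\tilde B)$ annihilates all bounded $\tilde S$-invariant functions. For every $\varepsilon>0$ there are $\theta\in[S]$ and $\xi\in M(\tilde B)$ with $\|\nu-(\xi-\tilde\theta_*\xi)\|<\varepsilon$.*

*Proof.* It suffices to obtain the bound $3\varepsilon$.

*Step 1. There are $\phi_1,\dots,\phi_N\in[S]$ and functions $q_j:B\to[0,1]$ with $\sum_j q_j=1$ and*
$$\Big\|\sum_j\tilde\phi_{j*}(q_j\nu)\Big\|<\varepsilon.\tag{2}$$

The relation $S$ is generated by involutions $\iota$ for which $\ell(x,\iota x)$ is bounded. By Hahn–Banach, $\nu$ is within $\varepsilon/2$ of a measure $\nu'=\sum_{i=1}^n(\xi_i-\tilde\iota_{i*}\xi_i)$ formed from such involutions. Put
$$p_i(x)=\tfrac1n\min\{1,e^{\ell(x,\iota_ix)}\},\qquad \nabla_i\Phi=\Phi\circ\tilde\iota_i-\Phi,\qquad Q\Phi=\Phi+\sum_ip_i\nabla_i\Phi .$$
Then $Q$ is a Markov operator on $L^\infty(\tilde B)$, and the measure $\kappa_i=p_i\cdot(\beta\times ds)$ is $\tilde\iota_i$-invariant.

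Suppose $Q\Phi=\Phi$ and $|\Phi|\le1$. We apply the usual cutoff argument, with $\chi(x,s)=\max\{0,1-|s|/R\}$. Integrating $\chi^2\Phi\,(Q\Phi-\Phi)=0$ and using the invariance of $\kappa_i$ gives
$$\sum_i\int\nabla_i(\chi^2\Phi)\,\nabla_i\Phi\,d\kappa_i=0.$$
We also have the identity
$$(\nabla_i(\chi\Phi))^2=\nabla_i(\chi^2\Phi)\,\nabla_i\Phi+\Phi\,(\Phi\circ\tilde\iota_i)(\nabla_i\chi)^2 .$$
Therefore
$$\sum_i\int(\nabla_i(\chi\Phi))^2d\kappa_i\le\sum_i\int(\nabla_i\chi)^2d\kappa_i=O(1/R).$$
Letting $R\to\infty$, Fatou's lemma gives $\nabla_i\Phi=0$ for all $i$.

Thus $\nu'$ annihilates the fixed points of $Q$, so it lies in the closure of $(1-Q_*)M(\tilde B)$. The Cesàro averages of $Q_*^k\nu'$ consequently tend to zero. Some Cesàro average of $Q_*^k\nu$ then has norm less than $\varepsilon$. Expanding it in words in the $\iota_i$ gives (2).

*Step 2. We replace this average by a finite subrelation.*

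Put $\nu_j=\tilde\phi_{j*}\nu$. Choose $m\ge2$ with $N\|\nu\|m^{-1/2}<\varepsilon$. By Lemma 3.1, choose $\tau$ of period $m$ with
$$\|\tilde\tau^i_*\nu_j-\nu_j\|<\varepsilon/N\qquad(0\le i<m,\ 1\le j\le N).$$
Take a finite partition of $B$ such that, for all $x$ and $j$, the $m$ points $\phi_j^{-1}\tau^ix$ lie in distinct cells. Attach independent uniform random variables in $[0,1)$ to the cells. Set $J(x)=j$ when the variable of the cell of $x$ lies in $[\sum_{i<j}q_i(x),\sum_{i\le j}q_i(x))$.

Define $\phi(x)=\phi_{J(x)}(x)$. This map is at most $N$-to-one, and
$$\tilde\phi_*\nu=\sum_j\tilde\phi_{j*}(q_j\nu)+\sum_je_j\nu_j,\qquad e_j=(1_{\{J=j\}}-q_j)\circ\phi_j^{-1}.$$
Let $\mathsf A=\frac1m\sum_{i<m}\tilde\tau^i_*$. Then $\mathsf A(e_j\nu_j)$ is within $\varepsilon/N$ of $\bar e_j\nu_j$, where $\bar e_j=\frac1m\sum_{i<m}e_j\circ\tau^{-i}$. For fixed $x$, the value $\bar e_j(x)$ is an average of $m$ independent centred variables bounded by $1$. Hence $\mathbb E\|\bar e_j\nu_j\|\le m^{-1/2}\|\nu\|$. For some outcome we therefore have $\|\mathsf A\tilde\phi_*\nu\|<3\varepsilon$.

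The preimages under $\phi$ of the $\tau$-orbits partition $B$ into finite sets. Let $\theta\in[S]$ have these sets as its orbits. By the cocycle identity, every $\tilde\theta$-invariant $\Phi$ with $|\Phi|\le1$ equals $\Psi\circ\tilde\phi$ for some $\tilde\tau$-invariant $\Psi$ with $|\Psi|\le1$. So
$$\Big|\int\Phi\,d\nu\Big|\le\|\mathsf A\tilde\phi_*\nu\|<3\varepsilon .$$
By Hahn–Banach, the distance from $\nu$ to $(1-\tilde\theta_*)M(\tilde B)$ is less than $3\varepsilon$. ∎

From now until the end of the proof of Theorem A, $E$ is elastic.

**Lemma 3.3.** *There are an ergodic forest $T_0\subset E$ and $a_1,a_2,\ldots\in[E]$ such that the edges of $T_0$ and the edges $\{x,a_nx\}$, for $x\in X$ and $n\ge1$, are all distinct and form a treeing of $E$.*

*Proof.* Let $T$ be a treeing of $E$, and let $H\subset T$ be ergodic and hyperfinite.

Suppose $E$ has type III. Then $T\setminus H$ is non-null, by nonamenability. If $E_H$ has type III, put $T_0=H$. Otherwise $E_H$ preserves a $\sigma$-finite measure $\mu'\sim\mu$, unique up to scaling. The edges of $T$ on which the logarithmic Radon–Nikodym cocycle of $\mu'$ is nonzero form a non-null subset of $T\setminus H$. Split this subset into two non-null parts, and add one part to $H$ to obtain $T_0$. In either case $E_{T_0}$ is ergodic of type III and $T\setminus T_0$ is non-null.

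Suppose $E$ has type II$_\infty$, and put $T_0=H$. Then $T\setminus H$ has infinite measure. Otherwise we could slide all its edges into a set $A$ of finite positive measure. Since $E_H|_A$ has finite cost, so would $E|_A$.

Orient $T\setminus T_0$ and partition it into sets $\mathcal A_1,\mathcal A_2,\ldots$ that are non-null in type III and have infinite measure in type II$_\infty$. Pull $E_{T_0}$ back to $X\sqcup\mathcal A_n$, using the identity on $X$ and the source map on $\mathcal A_n$. The result is ergodic and has the same type as $E_{T_0}$. Hopf equivalence gives a bijection $\alpha:X\to\mathcal A_n$ such that the source of $\alpha(x)$ is $E_{T_0}$-related to $x$. Similarly, there is a bijection $\alpha':\mathcal A_n\to X$ such that $\alpha'(e)$ is $E_{T_0}$-related to the target of $e$. Put $a_n=\alpha'\alpha$, and slide $\alpha(x)$ to $\{x,a_nx\}$. ∎

Let $E_n$ be generated by $T_0,a_1,\dots,a_n$. Then $E=\bigcup_nE_n$, and $E_0$ is nowhere smooth. Any treeing of $E_n$ extends to a treeing of $E_{n+1}$ by adding the edges of $a_{n+1}$.

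Let $I$ be a finite set and $B\subset I\times X$. Give $B$ the product of counting measure and $\mu$, and let $\pi:B\to X$ be the projection. Write $E^B$ and $E_n^B$ for the pullbacks of $E$ and $E_n$. They are nowhere smooth, and their logarithmic Radon–Nikodym cocycle is $\ell(\pi b,\pi b')$.

**Lemma 3.4 (spare edges).** *Fix $n\ge0$ and $m\ge2$. There is a sequence $\tau_k\to\mathrm{id}$ of elements of $[E^B]$ of period $m$, preserving the $I$-coordinate, such that each $\tau=\tau_k$ has the following property.*

*Let $P$ be a transversal for $\tau$, let $\theta\in[E_n^B]$, and let $T$ be a treeing of $E_n$. Then the edges*
$$\{\pi b,\ \pi\theta\tau b\},\qquad b\in B\setminus\tau^{-1}P,$$
*are distinct and not in $T$, and together with $T$ they lie in a treeing of $E_{n+|I|}$.*

*Proof.* Identify $I$ with $\{n+1,\dots,n+|I|\}$. Relate two points $(i,y),(i,y')\in B$ when $a_i^{-1}y\,E_0\,a_i^{-1}y'$. This defines a nowhere smooth subrelation of $E^B$. Obtain the $\tau_k$ by applying Lemma 3.1 to it.

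Start with the treeing consisting of $T$ and the edges of $a_i$, $i\in I$. Write each $\tau$-orbit as $(i,y_0),\dots,(i,y_{m-1})$, starting in $P$, and put $x_j=a_i^{-1}y_j$. The points $x_j$ lie in one $T$-component.

Successively for $j=1,\dots,m-1$, and simultaneously over all orbits, slide $\{x_j,y_j\}$ to $\{y_{j-1},y_j\}$. This is a slide along $T$, the edges $\{x_0,y_0\}$, and the edges produced at earlier steps. We obtain the edges $\{\pi b,\pi\tau b\}$ for $b\notin\tau^{-1}P$. Finally, slide their second endpoints along $T$ to $\pi\theta\tau b$. ∎

## 4. A ping-pong estimate

Fix a point $o$ of the hyperbolic space. Put
$$|g|=d(o,go),\qquad (g\cdot h)=\tfrac12(|g|+|h|-|g^{-1}h|).$$
Fix $\delta\ge 0$ such that $(g\cdot k)\ge\min\{(g\cdot h),(h\cdot k)\}-\delta$ for all $g,h,k\in\Gamma$. We use the identities
$$|gh|=|g|+|h|-2(g^{-1}\cdot h),\qquad (g\cdot gh)=|g|-(g^{-1}\cdot h).\tag{3}$$

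An element $w$ is *loxodromic* if $n\mapsto w^no$ is a quasi-isometric embedding of $\mathbf Z$. Its endpoints are denoted $w^\pm$. It is *WPD* if for each $R$ there is $N\geq1$ such that only finitely many elements move both $o$ and $w^No$ by at most $R$. For such $w$, the group
$$\Lambda_w=\{h:hw^nh^{-1}=w^{\pm n}\text{ for some }n\ge1\}$$
contains $\langle w\rangle$ with finite index [DGO, Lemma 6.5 and Corollary 6.6].

The group $\Lambda_w$ contains the stabilizer of $w^+$. Indeed, if $h$ fixes $w^+$, then $d(w^no,hw^no)$ is bounded for $n\ge0$. By WPD the set $\{w^{-n}hw^n:n\ge0\}$ is finite, so $h$ commutes with a power of $w$. The same applies to $w^-$.

Call two elements *commensurable* if they have conjugate nonzero powers. Choose a set $\mathcal W$ of representatives for the commensurability classes of loxodromic WPD elements. After passing to powers, assume that $\langle w\rangle$ is normal in $\Lambda_w$ for every $w\in\mathcal W$. For $w,w'\in\mathcal W$ and $v\in\Gamma$,
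$$v\{w'^{\pm}\}\cap\{w^\pm\}\ne\varnothing\quad\Longrightarrow\quad w=w'\text{ and }v\in\Lambda_w.\tag{4}$$
To see this, note that $vw'v^{-1}\in\Lambda_w$, so a nonzero power of it lies in $\langle w\rangle$. Hence $w=w'$, and comparing translation lengths gives $v\in\Lambda_w$.

Let $W\subset\mathcal W$ be finite. Call $V\subset\Gamma$ **$W$-transverse** if:

- $1\in V=V^{-1}$;
- $\{v\in V:|v|\le R\}$ is finite for every $R$;
- $(v\cdot\lambda)$ is bounded for $v\in V$ and $\lambda\in\bigcup_{w\in W}\Lambda_w$.

Then $V\cap\Lambda_w$ is finite for $w\in W$, since $(v\cdot v)=|v|$.

An **alternating product** is an expression $v_0\lambda_1v_1\cdots\lambda_nv_n$ with $n\ge1$, $v_i\in V$, $w_i\in W$ and $\lambda_i\in\Lambda_{w_i}$, such that for $1\le i<n$ we have $w_i\ne w_{i+1}$ or $v_i\notin\Lambda_{w_i}$.

**Lemma 4.1.** *If $V$ is $W$-transverse, there is $L\ge1$ such that every alternating product with all $|\lambda_i|\ge L$ satisfies*
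$$|v_0\lambda_1v_1\cdots\lambda_nv_n|\ \ge\ \sum_i|v_i|+\tfrac12\sum_i|\lambda_i|.$$

*Proof.* Let $C_0$ be the bound in the definition of transversality. We first find $C\ge C_0$ such that
$$(\lambda\cdot v\lambda')\le C\tag{5}$$
whenever $w,w'\in W$, $\lambda\in\Lambda_w$, $\lambda'\in\Lambda_{w'}$, $v\in V$, and either $w\ne w'$ or $v\notin\Lambda_w$.

By (3), $(v\cdot v\lambda')\ge|v|-C_0$. If $|v|>2C_0+\delta$, then $(\lambda\cdot v)\le C_0$ and hyperbolicity force $(\lambda\cdot v\lambda')\le C_0+\delta$. For each of the finitely many remaining $v$, the sets $\Lambda_wo$ and $v\Lambda_{w'}o$ are within bounded distance of quasi-geodesics with no common endpoint, by (4). So their Gromov products are bounded. This proves (5).

Take $L=8(C+\delta)+1$, and put $u_i=v_i\lambda_{i+1}\cdots\lambda_nv_n$. We show by downward induction that
$$(\lambda\cdot u_i)\le C+\delta\qquad(1\le i\le n,\ \lambda\in\Lambda_{w_i}).\tag{6}$$
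For $i=n$ this follows from transversality. Suppose it holds for $i+1$, where $i\ge0$, and put $p=v_i\lambda_{i+1}$.

By (3), $(\lambda_{i+1}^{-1}\cdot p^{-1})\ge L-C$. By (6), $(\lambda_{i+1}^{-1}\cdot u_{i+1})\le C+\delta$. Hyperbolicity gives $(p^{-1}\cdot u_{i+1})\le C+2\delta$. Using (3) again,
$$|u_i|\ge|v_i|+|\lambda_{i+1}|+|u_{i+1}|-4(C+\delta),\tag{7}$$
and $(p\cdot u_i)\ge L-3C-2\delta>C+\delta$. If $i\ge1$, then $(\lambda\cdot p)\le C$ by (5), and hyperbolicity gives (6) for $i$.

Summing (7) over $0\le i<n$ proves the lemma. ∎

## 5. Cutting and gluing

A **labelled forest** $\sigma=(G,c)$ consists of an acyclic graph $G\subset E$ on $X$ and a map $c:E_G\to\Gamma$ satisfying
$$c(x,y)c(y,z)=c(x,z),\qquad c(x,y)\ne1\ \text{ for }x\ne y .$$
It is a **state** if in addition:

- **(S1)** $G$ lies in a treeing of some $E_n$;
- **(S2)** $c$ takes finitely many values on edges;
- **(S3)** there is a constant $A$ with $d_G(x,y)\le A(|c(x,y)|+1)$ for all $(x,y)\in E_G$.

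A state has bounded degree, because distinct edges leaving a vertex have distinct labels. Deleting edges from a state gives a state.

Let $\operatorname{loss}(\sigma,\sigma')$ be the measure of the set of vertices incident to an edge of $\sigma$ that does not occur with the same label in $\sigma'$. Loss satisfies the triangle inequality, and it vanishes when $\sigma'$ extends $\sigma$.

Let $K\subset\Gamma$ be finite with $1\in K$, and let $W\subset\mathcal W$ be finite. A state is **$(K,W)$-prepared** if
$$V=\{g\,c(x,y)\,h^{-1}:g,h\in K,\ (x,y)\in E_G\}$$
is $W$-transverse.

**Lemma 5.1 (cutting).** *Every state can be made $(K,W)$-prepared by deleting edges, with arbitrarily small loss.*

*Proof.* The first two conditions of transversality hold for every state, by (S2) and (S3). For the third, note that
$$(gvh^{-1}\cdot\lambda)\le(v\cdot g^{-1}\lambda)+|g|+|h|.$$
It therefore suffices to bound $(c(x,y)\cdot\kappa)$ for $\kappa\in\bigcup_{w\in W}K^{-1}\Lambda_w$. This set is covered by finitely many rays $\Sigma_1,\dots,\Sigma_q$, each of the form $\{gw^n:n\ge0\}$ or $\{gw^{-n}:n\ge0\}$.

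Fix $N\ge1$. The map $y\mapsto c(x,y)o$ is a quasi-isometric embedding of the $G$-component of $x$, with constants independent of $x$. If the paths from $x$ to $y$ and from $x$ to $y'$ share fewer than $N$ edges, then the path from $y$ to $y'$ passes within distance $N$ of $x$. The Morse lemma then gives
$$(c(x,y)\cdot c(x,y'))\le R_N$$
for a constant $R_N$ independent of $x,y,y'$.

Let $Y_t(x,i)$ be the set of $y$ in the component of $x$ such that $(c(x,y)\cdot\kappa)>t$ for some $\kappa\in\Sigma_i$. Such a $\kappa$ has $|\kappa|>t$, and $\Sigma_io$ converges at infinity. By hyperbolicity we can fix $t$, independent of $x$ and $i$, such that
$$(c(x,y)\cdot c(x,y'))>R_N\qquad\text{for all }y,y'\in Y_t(x,i).$$
So if $Y_t(x,i)$ is nonempty, all paths from $x$ to it begin with the same $N$ edges. Let $I(x,i)$ be the vertex set of this initial path.

Take a finite colouring of $X$ in which distinct points at $G$-distance at most $N$ have different colours. Select each colour independently with probability $p$, and let $D_0$ be the union of the selected colour classes. Let $D$ consist of $D_0$ and all $x$ for which some $I(x,i)$ misses $D_0$. Since $x\in I(x,i)$, the set $D$ meets every $I(x,i)$. Moreover,
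$$\mathbb E\,\mu(D)\le p+q(1-p)^N .$$
Choosing $p$ small and then $N$ large, we obtain such sets $D$ of arbitrarily small measure.

Delete all edges incident to $D$. Every $x$ is now disconnected from every $Y_t(x,i)$, so the required Gromov products are at most $t$. The loss tends to zero with $\mu(D)$, because $G$ is nonsingular and has bounded degree. ∎

A labelled forest defines an equivalence relation on $\Gamma\times X$ by
$$(g,x)\sim_\sigma(g\,c(x,y),y)\qquad\text{for }(x,y)\in E_G .$$
The left action of $\Gamma$ preserves this relation. Write $b\approx_w b'$ if $b\sim_\sigma\lambda b'$ for some $\lambda\in\Lambda_w$. Thus $(g,x)\approx_w(h,y)$ exactly when $xE_Gy$ and $g\,c(x,y)h^{-1}\in\Lambda_w$.

If $\sigma$ is $(K,W)$-prepared and $w\in W$, then $V\cap\Lambda_w$ is finite. The restriction of $\approx_w$ to $K\times X$ therefore has classes of bounded finite size.

**Lemma 5.2 (gluing).** *Let $\sigma=(G,c)$ be $(K,W)$-prepared, and let $L$ be the constant of Lemma 4.1. For $w\in W$, let $B_w\subset K\times X$ meet each $\approx_w$-class at most once. Let $B\subset (W\times K)\times X$ be the disjoint union of the $B_w$.*

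*Let $\psi$ be a partial injection of $B$ preserving the $W$-coordinate. Let $\lambda$ be a finite-valued function on its domain, with values in $\Lambda_w$ on $B_w$. Assume:*

*(a) the edges $\{\pi b,\pi\psi b\}$ are distinct and not in $G$, and together with $G$ they lie in a treeing of some $E_n$;*

*(b) $|\lambda(\psi^{j-1}b)\cdots\lambda(\psi b)\lambda(b)|\ge jL$ whenever $j\ge1$ and $\psi^jb$ is defined.*

*Then adding these edges extends $\sigma$ to a state $\sigma'$ with $\psi b\sim_{\sigma'}\lambda(b)b$.*

*Proof.* If $b=(g,x)$ and $\psi b=(h,y)$, label the new edge by
$$c'(x,y)=g^{-1}\lambda(b)^{-1}h .$$
Extend $c'$ by multiplying along paths. The asserted equivalence, (S1) and (S2) are immediate. It remains to check (S3), and that $c'$ is nontrivial off the diagonal.

Consider a simple path containing a new edge. Each traversal of a new edge corresponds to a step from some $b\in B$ to $\psi^{\pm1}b$. Suppose one such step ends at the point of $B$ where the next one begins. Since the path is simple, no old edge lies between them. The two steps also have the same direction, since otherwise injectivity of $\psi$ would make them traverse the same edge.

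Group the steps into maximal runs $b,\psi^{\pm1}b,\dots,\psi^{\pm j}b$. By (b), a run of $j$ steps in $B_w$ from $(g,x)$ to $(h,y)$ has label $g^{-1}\lambda h$, with $\lambda\in\Lambda_w$ and $|\lambda|\ge jL$.

Suppose one run ends at $(h,y)\in B_w$ and the next begins at $(g',x')\in B_{w'}$. The factor between their $\Lambda$-letters is $v=h\,c(y,x')g'^{-1}\in V$. If $w=w'$, these two points of $B_w$ are distinct by maximality, so $v\notin\Lambda_w$. The initial and final factors lie in $V$ because $1\in K$.

The label of the path is thus an alternating product $u=v_0\lambda_1\cdots\lambda_kv_k$, with all $|\lambda_i|\ge L$. Lemma 4.1 gives
$$|u|\ge\sum|v_i|+\tfrac12\sum|\lambda_i|>0.$$
Both $k$ and the number of new edges are at most $\sum|\lambda_i|$. The old subpath corresponding to $v_i$ has length at most $A(|v_i|+2\max_{g\in K}|g|+1)$. So the length of the path is bounded by a fixed affine function of $|u|$. ∎

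Condition (b) always holds for $\lambda\equiv w^k$ on $B_w$, if $k$ is large.

## 6. Open dense conditions

Let $Z=\Gamma\times\tilde X$. Lift $\sim_\sigma$ to $Z$ by
$$(g,x,s)\sim_\sigma(g\,c(x,y),\,y,\,s+\ell(x,y)).$$
For $\Delta\le\Gamma^r$, let $\mathcal F(\sigma,\Delta)$ be the set of functions $F:Z^r\to[-1,1]$ that are invariant under $\Delta$ and under $\sim_\sigma$ in each coordinate. For $\nu\in M(Z^r)$, put
$$\|\nu\|_{\sigma,\Delta}=\sup_{F\in\mathcal F(\sigma,\Delta)}\int F\,d\nu .$$
Fix a countable dense set $\mathcal D_r$ of probability measures in $M(Z^r)$, each supported on $(K\times\tilde X)^r$ for some finite $K$.

A **test** is a tuple $(r,\Delta,u,m)$ of one of two kinds.

1. Take $w_1\in\mathcal W$ with $\Lambda_{w_1}\ne\langle w_1\rangle$. Set $r=1$, $\Delta=\langle w_1\rangle$ and $m=[\Lambda_{w_1}:\langle w_1\rangle]$, and let $u\in\Lambda_{w_1}$.
2. Take $w_1,\dots,w_r\in\mathcal W$, with repetitions allowed, and integers $p_t\ne0$ and $q_t$. Set $\Delta=\langle(w_1^{p_1},\dots,w_r^{p_r})\rangle$, $u=(w_1^{q_1},\dots,w_r^{q_r})$ and $m=r+1$.

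We impose the following countably many conditions on $\sigma=(G,c)$. Here $\varepsilon$ ranges over the positive rationals.

- **(A)** $\mu\{x:(x,\phi x)\notin E_G\}<\varepsilon$, for $\phi$ in a fixed countable subgroup of $[E]$ generating $E$.
- **(B)** $\|\eta-\gamma_*\eta\|_{\sigma,\Lambda_w}<\varepsilon$, for $w\in\mathcal W$, $\gamma\in\Gamma$ and $\eta\in\mathcal D_1$.
- **(C)** $\|\eta-u_*\eta\|_{\sigma,\Delta}<2-m^{-r}$, for each test and each $\eta\in\mathcal D_r$.

**Lemma 6.1 (openness).** *If $\sigma$ satisfies one of these conditions, so does every labelled forest $\sigma'$ with $\operatorname{loss}(\sigma,\sigma')$ sufficiently small.*

*Proof.* Otherwise there are labelled forests $\sigma_i$ violating the condition, with $\sum_i\operatorname{loss}(\sigma,\sigma_i)<\infty$. By Borel–Cantelli and nonsingularity, in almost every $E$-class each finite labelled path of $\sigma$ lies in $\sigma_i$ for all large $i$. For (A) this is already a contradiction.

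For (B) and (C), let $\nu$ and $\Delta$ be the measure and group in the condition. Choose $F_i\in\mathcal F(\sigma_i,\Delta)$ with $\int F_i\,d\nu\ge\|\nu\|_{\sigma_i,\Delta}-1/i$. Pass to a weak-$*$ convergent subsequence, with limit $F$. Then $F$ is $\Delta$-invariant.

For each $\iota$ in the full group of the coordinatewise relation $\sim_\sigma$, we have $F_i\circ\iota-F_i\to0$ almost everywhere. Hence $F\circ\iota=F$. So $F\in\mathcal F(\sigma,\Delta)$, and $F$ shows that $\sigma$ violates the condition. ∎

Call a condition **dense** if for every state $\sigma$ there are states $\sigma'$ satisfying it with $\operatorname{loss}(\sigma,\sigma')$ arbitrarily small. When we cut a state below, we keep the notation $\sigma=(G,c)$.

**Lemma 6.2.** *Each condition (A) is dense.*

*Proof.* Let $T\supset G$ be a treeing of some $E_n$. We first show that any matching $M\subset T\setminus G$ can be added to the state, after deleting edges with arbitrarily small loss.

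Fix $w\in\mathcal W$. Since $\Gamma$ is not virtually cyclic, there is $h\notin\Lambda_w$. Cut so that $\sigma$ is $(\{1,h\},\{w\})$-prepared, with associated set $V$ and constant $L$. The relation "$xE_Gy$ and $c(x,y)\in\Lambda_w$" has classes of bounded size. Choose a map $i:X\to\{1,\dots,N\}$ that is injective on each of its classes, and put $g(x)=hw^{k\,i(x)}$.

We claim that if $k$ is large, then for all distinct $E_G$-related points $x,y$,
$$g(x)c(x,y)g(y)^{-1}=h\,w^{k\,i(x)}\,c(x,y)\,w^{-k\,i(y)}\,h^{-1}\notin\Lambda_w .\tag{8}$$
If $c(x,y)\notin\Lambda_w$, this expression is an alternating product with two $\Lambda_w$-letters. If $c(x,y)$ lies in the finite set $V\cap\Lambda_w$, the three middle factors merge into the single letter $c(x,y)w^{k(\pm i(x)-i(y))}$, whose exponent is a nonzero multiple of $k$.

For large $k$, uniformly in $x,y$, all these letters have length at least $2L$. By Lemma 4.1, the expression in (8) has length at least $L$. If it were equal to some $\lambda\in\Lambda_w$, appending $\lambda^{-1}\cdot1$ would give an alternating product equal to $1$, since $h^{-1}\in V\setminus\Lambda_w$. This contradicts Lemma 4.1 and proves (8).

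Thus $B=\{(g(x),x):x\in X\}$ meets each $\approx_w$-class at most once. This remains true after cutting again, so that $\sigma$ is $(g(X)\cup\{1\},\{w\})$-prepared. Orient $M$ and regard it as a partial injection of $B$. Lemma 5.2, with $\lambda$ a large power of $w$, adds $M$.

Now choose $n$ so large that $\mu\{x:(x,\phi x)\notin E_n\}<\varepsilon$. Partition $T\setminus G$ into matchings $M_1,M_2,\ldots$. For large $J$, the forest $H=G\cup M_1\cup\dots\cup M_J$ satisfies the inequality in (A). Add these $J$ matchings one at a time. The total loss can be made arbitrarily small, and so can the measure of the set of vertices incident to a missing edge of $H$. The proof of Lemma 6.1 for (A) does not use labels, so it applies to $H$. The resulting state therefore satisfies (A). ∎

**Lemma 6.3.** *Each condition (B) is dense.*

*Proof.* Put $\nu=\eta-\gamma_*\eta$. Choose a finite $K\ni1$ such that $\nu$ is supported on $K\times\tilde X$. Cut so that $\sigma$ is $(K,\{w\})$-prepared, and take $n$ as in (S1).

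Let $B$ be a transversal for $\approx_w$ on $K\times X$, and let $\rho:K\times X\to B$ be the associated retraction. Put $\hat\nu=\tilde\rho_*\nu$.

If a bounded function $\Phi$ is invariant under the Maharam extension of $E_n^B$, then $\Phi\circ\tilde\rho(g,x,s)$ does not depend on $g$. Since $\nu$ projects to zero on $\tilde X$, we get $\int\Phi\,d\hat\nu=0$. Lemma 3.2 therefore gives $\theta\in[E_n^B]$ and $\xi\in M(\tilde B)$ with
$$\|\hat\nu-(\xi-\tilde\theta_*\xi)\|<\varepsilon/4 .$$
Choose $m\ge2$ with $2\|\xi\|/m<\varepsilon/4$. Take $\tau$ of period $m$ from Lemma 3.4 with $\|\tilde\tau_*\xi-\xi\|<\varepsilon/4$. Among the $m$ translates of a transversal for $\tau$, choose $P$ with $|\xi|(\tau^{-1}P\times\mathbf R)\le\|\xi\|/m$.

Apply Lemma 5.2 with $\psi=\theta\tau$ on $B\setminus\tau^{-1}P$, and with $\lambda$ a large power of $w$. Let $\sigma'$ be the resulting state.

Every $F\in\mathcal F(\sigma',\Lambda_w)$ satisfies $F=F\circ\tilde\rho$ on $K\times\tilde X$. It also satisfies $F=F\circ\tilde\theta\tilde\tau$ on $\tilde B$ outside $\tau^{-1}P\times\mathbf R$. Hence
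$$\int F\,d\nu=\int F\,d\hat\nu\le\frac\varepsilon2+\int(F-F\circ\tilde\theta\tilde\tau)\,d\xi\le\frac{3\varepsilon}4 .\qquad∎$$

**Lemma 6.4.** *Each condition (C) is dense.*

*Proof.* Let $W=\{w_1,\dots,w_r\}$ and $\boldsymbol\Lambda=\prod_t\Lambda_{w_t}$. Choose a finite $K\ni1$ such that $\eta$ is supported on $(K\times\tilde X)^r$. Cut so that $\sigma$ is $(K,W)$-prepared, with constant $L$.

*Choice of labels.* We choose $\lambda_{w,j}\in\Lambda_w$, for $w\in W$ and $0\le j<m$, with $\lambda_{w,0}=1$. For $\mathbf j\in\{0,\dots,m-1\}^r$, write $\lambda_{\mathbf j}=(\lambda_{w_t,j_t})_t$. We require:

- (i) $|\lambda_{w,j}\lambda_{w,j'}^{-1}|\ge mL$ for $j\ne j'$;
- (ii) for every $v\in\boldsymbol\Lambda$ there are $\mathbf j,\mathbf j'$ with $uv\lambda_{\mathbf j}\in\Delta v\lambda_{\mathbf j'}$.

For a test of the first kind, take widely spaced representatives of the cosets of the normal subgroup $\langle w_1\rangle$ of $\Lambda_{w_1}$.

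For a test of the second kind, take $k$ large and set
$$\lambda_{w,j}=w^{n_j},\qquad n_j=\sum_{t=1}^j|p_tk-q_t| .$$
Then (i) holds. Given $v=(v_t)$, normality gives $v_t^{-1}w_t^{p_tk-q_t}v_t=w_t^{\pm(p_tk-q_t)}$. So we can order the pair $\{j_t,j'_t\}=\{t-1,t\}$ in such a way that
$$w_t^{q_t}v_t\lambda_{w_t,j_t}=w_t^{p_tk}v_t\lambda_{w_t,j'_t}.$$
This is (ii).

*Gluing.* Let $B_w$ be a transversal for $\approx_w$ on $K\times X$, and let $B=\bigsqcup_{w\in W}B_w$. Let $\tau$ range over the sequence of transformations of period $m$ given by Lemma 3.4, with $n$ as in (S1). For each $\tau$ choose a transversal $P$.

Apply Lemma 5.2 with $\psi=\tau$ on $B\setminus\tau^{-1}P$ and
$$\lambda(\tau^jb)=\lambda_{w,j+1}\lambda_{w,j}^{-1}\qquad(b\in P\cap B_w,\ 0\le j\le m-2).$$
Hypothesis (b) follows from (i). We obtain a state $\sigma_\tau$ extending $\sigma$, in which
$$\tau^jb\sim_{\sigma_\tau}\lambda_{w,j}b\qquad(b\in P\cap B_w,\ 0\le j<m).\tag{9}$$

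*The estimate.* Each point of $(K\times\tilde X)^r$ is coordinatewise $\sim_\sigma$-equivalent to a point $vz$, where $z\in\prod_t\tilde B_{w_t}$ and $v$ lies in a fixed finite subset of $\boldsymbol\Lambda$. Push $\eta$ forward accordingly. This gives finitely many positive measures $\eta_v\in M(\prod_t\tilde B_{w_t})$, of total mass $1$ and independent of $\tau$. For every $F\in\mathcal F(\sigma_\tau,\Delta)$,
$$\int F\,d(\eta-u_*\eta)=\sum_v\int H_v\,d\eta_v,\qquad H_v(z)=F(vz)-F(uvz).$$

Put $\Pi=\prod_t((P\cap B_{w_t})\times\mathbf R)$ and $\tau^{\mathbf j}=\tilde\tau^{j_1}\times\dots\times\tilde\tau^{j_r}$. The $m^r$ sets $\tau^{\mathbf j}\Pi$ partition $\prod_t\tilde B_{w_t}$. Since $\tau\to\mathrm{id}$, we have, uniformly over $|H|\le2$,
$$\int H\,d\eta_v=\sum_{\mathbf j}\int_\Pi H\circ\tau^{\mathbf j}\,d(\tau^{-\mathbf j}_*\eta_v)=\int_\Pi\sum_{\mathbf j}H\circ\tau^{\mathbf j}\,d\eta_v+o(1).$$
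Taking $H=1$ gives $\sum_v\eta_v(\Pi)=m^{-r}+o(1)$.

For $z\in\Pi$, (9) gives
$$\sum_{\mathbf j}H_v(\tau^{\mathbf j}z)=\sum_{\mathbf j}F(v\lambda_{\mathbf j}z)-\sum_{\mathbf j}F(uv\lambda_{\mathbf j}z).$$
By (ii) and $\Delta$-invariance, a term of the first sum cancels a term of the second. The difference is therefore at most $2m^r-2$. It follows that
$$\|\eta-u_*\eta\|_{\sigma_\tau,\Delta}\le2-2m^{-r}+o(1),$$
which is eventually less than $2-m^{-r}$. ∎

## 7. Proofs of the main results

### Proof of Theorem A

*The limit labelling.* Enumerate the conditions (A), (B), (C). Start with the empty state $\sigma_0$ and $\varepsilon_0=1$. At step $k\ge1$, use density to choose a state $\sigma_k$ satisfying the $k$th condition, with $\operatorname{loss}(\sigma_{k-1},\sigma_k)<\varepsilon_{k-1}/2$. Then use openness to choose $0<\varepsilon_k\le\varepsilon_{k-1}/2$ such that the $k$th condition holds for every $\sigma'$ with $\operatorname{loss}(\sigma_k,\sigma')\le\varepsilon_k$.

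Let $\sigma=(G,c)$ consist of the labelled edges that occur in $\sigma_k$ for all large $k$. Any finite set of these edges lies in a single state, so $\sigma$ is a labelled forest. Moreover,
$$\operatorname{loss}(\sigma_k,\sigma)\le\sum_{j\ge k}\operatorname{loss}(\sigma_j,\sigma_{j+1})\le\varepsilon_k .$$
Thus $\sigma$ satisfies every condition. By (A), $E_G=E$.

*The action.* Since $c(x,y)\ne1$ for $x\ne y$, each $\sim_\sigma$-class meets each slice $\{g\}\times X$ at most once. Enumerate $\Gamma$ beginning with $1$, and choose from each class its point in the earliest possible slice. This gives a transversal $\Omega\supset\{1\}\times X$. Equip it with the restriction of counting measure times $\mu$.

Identifying $\Omega$ with $(\Gamma\times X)/{\sim_\sigma}$ gives a nonsingular action of $\Gamma$. The action is free, because $(hg,x)\sim_\sigma(g,x)$ forces $h=1$. Two points $(g,x),(h,y)\in\Omega$ lie in the same orbit exactly when $xEy$, and the logarithmic Radon–Nikodym cocycle between them is $\ell(x,y)$. Hence the Maharam extension $\tilde\Omega$ is $Z/{\sim_\sigma}$.

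The orbit relation on $\Omega$ restricts to $E$ on the complete section $\{1\}\times X$. So it is ergodic, and it is of type III or of type II$_\infty$ as $E$ is. In the latter case this section has infinite invariant measure. By Hopf equivalence, the orbit relation on $\Omega$ is isomorphic to $E$. It therefore suffices to prove (1) for $\Omega$.

*Invariant functions.* By (B) and the density of $\mathcal D_1$, every $\Lambda_w$-invariant bounded function on $\tilde\Omega$ is $\Gamma$-invariant.

Next we show that, for each test, every $\Delta$-invariant bounded function $F$ on $\tilde\Omega^r$ is $u$-invariant. It suffices to treat $F$ with values $\pm1$, regarded as an element of $\mathcal F(\sigma,\Delta)$. Suppose $F\ne F\circ u$. After changing sign if necessary, the set $\{F=1,\ F\circ u=-1\}$ carries a probability measure $\eta_0\in M(Z^r)$. Then $\int F\,d(\eta_0-u_*\eta_0)=2$. Approximating $\eta_0$ by an element of $\mathcal D_r$ contradicts (C).

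Tests of the first kind now show that, for $w\in\mathcal W$, every $w$-invariant bounded function on $\tilde\Omega$ is $\Lambda_w$-invariant, and hence $\Gamma$-invariant. Tests of the second kind show that a bounded function invariant under $(w_1^{p_1},\dots,w_r^{p_r})$ is invariant under $w_t$ acting in coordinate $t$ alone. By Fubini's theorem, it is $\Gamma^r$-invariant.

Finally, let $g_1,\dots,g_r$ be loxodromic WPD elements. A positive power of $(g_1,\dots,g_r)$ is conjugate in $\Gamma^r$ to some $(w_1^{p_1},\dots,w_r^{p_r})$, with $w_t\in\mathcal W$ and $p_t\ne0$. This proves (1).

Applying (1) to functions independent of the real coordinates gives ergodicity of $g_1\times\dots\times g_r$. The case $r=1$ identifies the Krieger flows. ∎

### Proof of Corollary B

Let $\Gamma$ act on a Cayley graph of the ambient hyperbolic group. Every element of infinite order is loxodromic, and every infinite subgroup contains such an element [GH, Chapter 8]. These elements are WPD because the action is proper. Theorem A gives assertions 1 and 2.

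For $\Gamma=\mathbf F_d$, the half-tree beyond an edge $(x,sx)$ contains the whole orbit $\langle t\rangle sx$, for any free generator $t\ne s^{\pm1}$.

If $E$ has type III, then so does $t$. The Radon–Nikodym cocycle is then unbounded on almost every $t$-orbit, since a finite supremum would exhibit it as a coboundary.

If $E$ has type II$_\infty$, let $f$ be the density of $\mu$ with respect to the invariant measure. Choose $\alpha>0$ with $\{f>\alpha\}$ non-null. Almost every $t$-orbit meets this set infinitely often. So every half-tree contains infinitely many points whose weight relative to a base point $x_0$ exceeds $\alpha/f(x_0)$.

In both cases no end vanishes. ∎

### Proof of Corollary C

Sufficiency follows from Corollary B for elastic relations, and from [W, Theorem 1.1] in type II$_1$.

Conversely, suppose $E$ is generated by a free action of $\mathbf F_d$ with every nontrivial element ergodic. Then $E$ is treeable. Let $a,b$ be two of the free generators. Both are conservative, being ergodic on a nonatomic space.

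*Type II$_1$.* The cost is $d$, because treeings attain the cost [G, Théorème IV.1].

*Type II$_\infty$.* Let $A$ have finite positive invariant measure, and let $\rho(x)$ be the first point of $A$ among $x,ax,a^2x,\ldots$. Replace the $a$-edges by the edges of the first-return map to $A$, together with the edges $\{x,\rho(x)\}$ for $x\notin A$. Slide both ends of every other edge by $\rho$.

The points outside $A$ are now leaves. Removing them gives a treeing of $E|_A$. This treeing contains a copy of the set of $b$-edges, which has infinite measure, and sliding preserves the measure of an edge set. By [G, Théorème IV.1], $E|_A$ has infinite cost.

*Type III.* If $E$ were amenable, the free action of $\langle a,b\rangle$ would be amenable. By [Z] there would be an equivariant map $x\mapsto\nu_x$ into the probability measures on $\partial\langle a,b\rangle$. By conservativity, for almost every $x$ there are $n_i\to\infty$ with $a^{n_i}\nu_x\to\nu_x$. North–south dynamics then forces $\nu_x$ to be supported on $\{a^+,a^-\}$. Likewise it is supported on $\{b^+,b^-\}$, a contradiction. ∎

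**Remark.** In Theorem A, "loxodromic WPD" cannot be replaced by "of infinite order". Consider the acylindrically hyperbolic group $(\mathbf F_2\times\mathbf Z)*\mathbf Z$, where $\mathbf F_2=\langle a,b\rangle$ and $z$ generates the direct factor $\mathbf Z$. Suppose $a,b,z$ were all ergodic in a free treeable action on a nonatomic space. The groups $\langle a,z\rangle$ and $\langle b,z\rangle$ would generate amenable subrelations with nowhere smooth intersection. Tserunyan and Tucker-Drob [TT] proved that a nowhere smooth amenable subrelation of a treeable relation lies in a unique maximal amenable subrelation. So $\langle a,b\rangle$ would generate an amenable relation, contrary to the preceding argument.
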